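\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\dd{\,\mathrm d}
\newcommand\ind{\mathbf 1}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\eps{\varepsilon}
\newcommand\dK{d_{\mathrm K}}
\newcommand\dW{d_{\mathrm W}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title[Fringe trees of minimum spanning trees]
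{Fringe trees and other local statistics of random minimum spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a central limit theorem for local statistics of the minimum
spanning tree of a graph with random edge weights. Examples are the number
of leaves, the number of vertices of a given degree, and the number of fringe
trees of a given shape. For every connected graph with $n$ vertices, a
statistic with variance $\sigma^2$ is within Kolmogorov distance
$O(n\log^2n/\sigma^3)$ of a normal variable, with a constant that does not
depend on the graph. We also determine when $\sigma^2$ is of order $n$.

For the complete graph, and for all regular graphs with degree tending to
infinity, it follows that the fringe tree counts are jointly asymptotically
normal. The limiting covariance matrix is non-singular and is the same for
all these graphs.
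\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper is about the fluctuations of the local shape of a random minimum
spanning tree (MST). We give the edges of a connected graph $G$ independent
random weights, let $T$ be the spanning tree of least total weight, and count
how often a fixed small configuration occurs in $T$. (See
Sections \ref{SS:trees} and \ref{SS:stat} for definitions.)

The classical case is the complete graph $K_n$. For the total weight of $T$,
Frieze \cite{Frieze} proved a law of large numbers and Janson \cite{Janson} a
central limit theorem. The study of the local shape was begun by Aldous
\cite{Aldous}, who found the limit of the fringe tree at a vertex and the
asymptotic degree distribution. The full local limit is described in
\cite{AS,AB}, and it is the same for all regular graphs with degree tending
to infinity \cite{AS,NT}. Recently, Makowiec \cite{Makowiec} proved laws of
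large numbers for subtree counts when $G=K_n$.

These results on the shape are all of first order. For the Euclidean MST one
knows more: the degree counts are asymptotically normal by Lee \cite{Lee},
and so are more general local counts by Penrose \cite{Penrose}. Those proofs
use the geometry of $\mathbb R^d$. As far as we know, the corresponding
problem for $K_n$ has been open even for the number of leaves.

We solve this problem, and do so for all graphs at once. Let $F$ be a local
statistic and $\sigma^2:=\Var F(T)$.
\begin{description}
\item[General graphs]
The Kolmogorov distance between the standardized $F(T)$ and $N(0,1)$ is
$O(n\log^2n/\sigma^3)$, uniformly over all connected graphs with $n$ vertices
(Theorem \ref{T:normal}). Nothing is assumed about degrees, symmetry or
expansion. For counts with variance of order $n$, this is optimal up to the
logarithmic factor.
\item[The variance]
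We always have $\sigma^2=O(n)$. The order is exactly $n$ if and only if the
effects of increasing the weight of a single tree edge have an expected sum of
squares of order $n$ (Theorem \ref{T:var}).
\item[Regular graphs of large degree]
If $F$ does not depend on the labels of the vertices, then $\sigma^2/n$ has a
limit that depends on $F$ only, and this limit is positive except for trivial
$F$ (Theorem \ref{T:reg}). In particular, the fringe tree counts are jointly
asymptotically normal, and so are the degree counts (Corollary \ref{C:fringe}).
This covers $K_n$ and the hypercube.
\end{description}
Section \ref{S:ex} contains some examples.

The difficulty is that the MST is not a local function of the weights. A new
light edge enters the tree and displaces another edge, which may be far away.
However, two such exchanges interfere only if they displace the same edge or
occur close together in the tree. We therefore need to know how many edges
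compete to displace a given one. Theorem \ref{T:merge} bounds this number on
every graph, by comparing two runs of Prim's algorithm.

That theorem is a version, for Kruskal's algorithm, of the two-cluster estimate
of Aizenman, Kesten and Newman \cite{AKN}; see also \cite{Cerf}. The use of a
random set of marked vertices in such an estimate comes from Hutchcroft's
two-ghost inequality \cite{Hutchcroft}. Two-cluster estimates were first used
for normal approximation of the MST by Chatterjee and Sen \cite{CS}, who
treated the total weight.

\begin{remark}
Further central limit theorems for the total weight are proved in
\cite{Alexander,KL,CS,LPY} (Euclidean trees, and in \cite{CS} also subgraphs of
amenable transitive graphs). For other optimization problems on complete or
sparse random graphs, see \cite{Cao,BFK}. Correlations between two edges of
the MST are studied in \cite{LPS06,TZ,Gupta}, and its global shape in
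\cite{ABGM}.
\end{remark}

\subsection{The random trees}\label{SS:trees}
Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices. Each edge $e$
has a \emph{rate} $c_e>0$. The edge weights are independent, and the weight of
$e$ is exponential with rate $c_e$. We denote the MST by $T$. It depends only
on the order of the weights, so the case of equal rates covers i.i.d.\ weights
with any continuous distribution.

\subsection{Local statistics}\label{SS:stat}
We identify a graph $H$ on $V$ with its edge set. For $S\subseteq V$, let $H_S$
be the set of edges of $H$ with at least one endpoint in $S$. Fix an integer
$\ell\ge1$. A non-empty set $S$ is a \emph{piece} of $H$ if it induces a
connected subgraph and $|H_S|\le\ell$. A \emph{local statistic} of range
$\ell$ is a function
\begin{equation}\label{F}
F(H)=\sum_{e\in H}g(e)+\sum_{S\text{ piece of }H}f(S,H_S),
\qquad |f|\le1,\ |g|\le1.
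\end{equation}
The \emph{term} of a set $S$ is $f(S,H_S)$ if $S$ is a piece and $0$ otherwise;
it is determined by $S$ and $H_S$. The statistic is \emph{invariant} if $g=0$
and $f(S,H_S)$ depends only on the isomorphism type of the graph $H_S$ with
the vertices of $S$ marked. An invariant statistic is defined for all finite
graphs.

The number $N^{(j)}(T)$ of vertices of degree $j$ is an invariant statistic of
range $j$. A \emph{fringe tree} of $T$ is a component of $T-e$ for some
$e\in T$, rooted at its endpoint of $e$. For a finite rooted unordered tree
$t$, let $N_t(T)$ be the number of fringe trees isomorphic to $t$. This is an
invariant statistic of range $|t|$, the number of vertices of $t$.

\section{Preliminaries}\label{S:prel}

\subsection{Notation}
The letters $C,c$ denote positive constants that depend at most on $\ell$,
unless we say otherwise; in particular, they do not depend on $G$ or on the
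rates. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $Z$
for a standard normal variable. The Kolmogorov and Wasserstein distances are
\[
\dK(X,Z):=\sup_z|\P(X\le z)-\P(Z\le z)|,\qquad
\dW(X,Z):=\sup_h|\E h(X)-\E h(Z)|,
\]
where $h$ ranges over the $1$-Lipschitz functions. The set of edges of $G$ with
exactly one endpoint in $S$ is $\partial S$, and its total rate is
$c(\partial S)$. The total rate of the edges between disjoint sets $A$ and $B$
is $c(A,B)$.

\subsection{Changing one edge}
A piece has at most $\ell+1$ vertices, all of degree at most $\ell$.

\begin{lemma}\label{L:lip}
A vertex belongs to at most $2^\ell$ pieces of $H$. If one edge is added to $H$
and one is removed, then $F(H)$ changes by at most $L:=2+2^{\ell+3}$.
\end{lemma}

\begin{proof}
Grow a piece $S$ from the given vertex. At each step, take the first
unexamined edge leaving the current set, and ask whether its other endpoint is
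in $S$. All examined edges lie in $H_S$, so $S$ is identified by at most $\ell$
binary answers. This proves the first claim. Adding or removing an edge
affects only the terms of sets that contain one of its endpoints, so it
changes $F$ by at most $1+4\cdot2^\ell$.
\end{proof}

\subsection{A Poisson embedding}
Let $\eta$ be a Poisson process on $E\times(0,\infty)$ whose intensity $\lambda$
is $c_e\dd w$ on $\{e\}\times(0,\infty)$. A point $x=(e,w)$ is regarded as a
copy of the edge $e$ with weight $w(x):=w$. Equal weights occur only on null
sets and are ignored. The \emph{clusters at level $w$} are the components of
the graph formed by the points of $\eta$ with weight at most $w$.

Let $T=T(\eta)$ be the set of points of $\eta$ whose endpoints are not
connected by lighter points. This is Kruskal's algorithm. Only the lightest
point on each edge matters, so $T$ has the distribution in
Section \ref{SS:trees}. We write $F=F(\eta):=F(T(\eta))$.

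Each $r\in T$ merges two clusters $A_r$ and $B_r$, labelled so that
$|B_r|\le|A_r|$. Define
\begin{equation}\label{mr}
k_r:=|B_r|,\qquad m_r:=w(r)\,c(A_r,B_r).
\end{equation}
For $e\in E$, let $\tau_e$ be the level at which the endpoints of $e$ become
connected. For any $x=(e,w)$, let $\rho(x)$ be the point of $T$ with weight
$\tau_e$. We say that $x$ is \emph{active} if $w<\tau_e$, and denote the set of
active points by $\cA$. The active points with $\rho(x)=r$ are the points
between $A_r$ and $B_r$ that are lighter than $r$. Hence
\begin{equation}\label{class}
\lambda\{x\in\cA:\rho(x)=r\}=m_r .
\end{equation}
A point $x\in\eta$ is in $T$ if and only if it is active for $\eta-x$. The Mecke
equation \cite[Theorem 4.1]{LP} therefore gives
\begin{equation}\label{act}
\E\lambda(\cA)=n-1.
\end{equation}

\begin{lemma}\label{L:swap}
\textup{(i)} If $x$ is active, then $T(\eta+x)=T+x-\rho(x)$. Otherwise
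$T(\eta+x)=T$.

\textup{(ii)} Let $\eta\subseteq\eta'$. A point that is inactive for $\eta$ is
inactive for $\eta'$. If $x$ is active for $\eta$ and $\rho(x)\in T(\eta')$,
then $x$ is active for $\eta'$, with the same $\rho(x)$.
\end{lemma}

\begin{proof}
Part (i) is the usual exchange rule, since $\rho(x)$ is the heaviest point on
the path in $T$ between the endpoints of $x$. The first claim in (ii) is
obvious. For the second, let $r:=\rho(x)$. The two endpoints of $x$ are
connected to the two endpoints of $r$ by points lighter than $r$. The endpoints
of $r$ are not connected in $\eta'$ by such points. Thus also in $\eta'$, it is
$r$ that first connects the endpoints of $x$.
\end{proof}

For active $x$, let $Q(x)$ be the set of endpoints of $x$ and $\rho(x)$. For
$z\in V$, let $\mu_z:=\lambda\{x\in\cA:z\in Q(x)\}$.

\begin{lemma}\label{L:load}
There are random variables $\xi_z\ge0$ with $\E e^{\xi_z/2}\le2$ such that
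\begin{equation}\label{load}
\mu_z\le2\deg_T(z)+\xi_z+\sum_{r\in T:\,r\ni z}m_r .
\end{equation}
In particular, $\|\xi_z\|_p\le Cp$ for all $p\ge1$.
\end{lemma}

\begin{proof}
Let $N(w)$ be the number of points of $T$ at $z$ with weight at most $w$. This
counting process has compensator $A(w):=\sum_{e\ni z}c_e\min(w,\tau_e)$, so
$2^{-N(w)}e^{A(w)/2}$ is a non-negative local martingale. By Fatou's lemma,
$\E e^{A(\infty)/2-\deg_T(z)}\le1$. Put $\xi_z:=(A(\infty)-2\deg_T(z))_+$.
Since $A(\infty)$ is the measure of the active points incident to $z$,
\eqref{load} follows from \eqref{class}.
\end{proof}

\subsection{Difference operators}
For a function $X$ of $\eta$, let $D_xX:=X(\eta+x)-X(\eta)$. By
Lemmas \ref{L:lip} and \ref{L:swap},
\begin{equation}\label{DF}
|D_xF|\le L\,\ind\{x\in\cA\}.
\end{equation}
Given $s\in[0,1]$, let $\eta_s$ be obtained from $\eta$ by keeping each point
independently with probability $s$. Let $\eta'$ be the union of $\eta_s$ and an
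independent Poisson process with intensity $(1-s)\lambda$. Conditioned on
$\eta_s$, the processes $\eta$ and $\eta'$ are independent and identically
distributed. Define
\[
P_sX:=\E[X(\eta')\mid\eta],\qquad P:=\int_0^1P_s\dd s .
\]
The operator $P$ is a positive contraction on every $L^p$, and
$D_yP_sX=sP_sD_yX$ for bounded $X$. We use the following covariance identity
\cite[Theorem 20.2]{LP}. If $X$ and $X'$ are square integrable, and
$\E\int(D_xX)^2\dd\lambda(x)$ and $\E\int(D_xX')^2\dd\lambda(x)$ are finite, then
\begin{equation}\label{cov}
\Cov(X',X)=\E\int D_xX'\cdot PD_xX\dd\lambda(x).
\end{equation}

\section{Merging clusters}\label{S:merge}

The next theorem says that $m_r$ is of order at most $\sqrt{k_r}$ on average.
The constants in this section are absolute.

\begin{theorem}\label{T:merge}
For an integer $k\ge1$, let $\cK_k:=\{r\in T:k\le k_r<2k\}$. Then
$|\cK_k|\le n/k$, and for every $p\ge1$,
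\begin{equation}\label{merge}
\E\sum_{r\in\cK_k}m_r^p\le\frac nk\Bigl(C\bigl(\sqrt{pk}+p\bigr)\Bigr)^p .
\end{equation}
\end{theorem}

The proof uses Prim's algorithm started from a non-empty set
$S_0=\Gamma\subseteq V$. In step $j$, let $y_j$ be the lightest point of $\eta$
on $\partial S_{j-1}$, and obtain $S_j$ by adding its outer endpoint. The region
inspected in the first $j$ steps and its measure are
\[
R_j:=\bigcup_{i\le j}\partial S_{i-1}\times(0,w(y_i)],\qquad
\Lambda^\Gamma_j:=\lambda(R_j).
\]
We write $\Lambda^v_j$ when $\Gamma=\{v\}$.

\begin{lemma}\label{L:prim}
The increments $\Lambda^\Gamma_j-\Lambda^\Gamma_{j-1}$, $1\le j\le n-|\Gamma|$,
are independent and exponential with mean $1$.
\end{lemma}

\begin{proof}
The first $j-1$ steps produce given points $y_1,\dots,y_{j-1}$ exactly when
these are the only points of $\eta$ in the corresponding region $R_{j-1}$.
Hence, conditioned on these steps, $\eta$ is a Poisson process with intensity
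$\lambda$ outside $R_{j-1}$. None of $y_1,\dots,y_{j-1}$ lies on
$\partial S_{j-1}$. Thus $y_j$ is the first point to appear in
$(\partial S_{j-1}\times(0,w])\setminus R_{j-1}$ as $w$ increases. The measure
of this region increases continuously from $0$ to $\infty$, so its value when
the first point appears is exponential with mean $1$.
\end{proof}

We extend each sequence $\Lambda_j^\Gamma$ to all $j$ by further independent
exponential increments.

\begin{proof}[Proof of Theorem \ref{T:merge}]
Let $r,r'\in\cK_k$ with $w(r)<w(r')$. If $B_{r'}$ met $B_r$, it would contain
$A_r\cup B_r$, which has at least $2k$ vertices. Hence the sets $B_r$,
$r\in\cK_k$, are disjoint, and $|\cK_k|\le n/k$.

Fix $r\in\cK_k$ and write $A:=A_r$, $B:=B_r$, $b:=|B|$ and $w:=w(r)$. Note that
$r$ is the lightest point on $\partial B$. Let
\[
I:=\sum_{e\subseteq B}c_e\tau_e+w\,c(\partial B).
\]
We explore $B$ in two ways.

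First, start from any $v\in B$. The first $b-1$ steps visit $B$, in the order
$v_0=v,v_1,\dots,v_{b-1}$ say, and $y_b=r$. Hence $R_b$ contains
$\partial B\times(0,w]$.

We claim that $v_{j-1}$ and $v_j$ are connected at level $w(y_j)$. (This is the
known fact that clusters are intervals in Prim's order \cite{BM}.) Indeed, $y_j$
joins $v_j$ to some $v_i$ with $i<j$. It was available in steps
$i+1,\dots,j-1$, so the points chosen in these steps are lighter. By induction,
they show that $v_i,\dots,v_{j-1}$ are connected at level $w(y_j)$, which proves
the claim.

Consequently, an edge $e=\{v_i,v_j\}$ with $i<j$ has
$\tau_e\le\max_{i<l\le j}w(y_l)$. Since $e\in\partial S_{l-1}$ for all these
$l$, the region $R_b$ contains $\{e\}\times(0,\tau_e]$. We conclude that
\begin{equation}\label{up}
\Lambda^v_b\ge I,\qquad v\in B.
\end{equation}

Secondly, start from a set $\Gamma$ that meets $A$ but not $B$. We then say that
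$\Gamma$ \emph{separates} $r$. As long as $A$ is not completely visited, a point
lighter than $r$ is available. Hence all of $A$ is visited before $B$ is entered,
and $B$ is entered through $r$, say $y_i=r$. All other points on
$\partial S_{i-1}$ are heavier than $r$. Therefore steps $i+1,\dots,i+b-1$ visit
the rest of $B$, using points lighter than $r$.

Consider $(e,w')\in R_{i+b-1}\setminus R_i$, inspected in step $l$. Then $w'<w$.
The inner endpoint of $e$ is not in $S_{i-1}$, since
$\partial S_{i-1}\times(0,w]\subseteq R_i$. So it is in $B$, and the outer
endpoint is not in $A$. If also the outer endpoint is in $B$, then a path of
points with weights at most $\tau_e$ crosses $\partial S_{l-1}$, and thus
$w'\le w(y_l)\le\tau_e$. It follows that
\begin{equation}\label{down}
\Lambda^\Gamma_{i+b-1}-\Lambda^\Gamma_i\le I-w\,c(A,B)=I-m_r .
\end{equation}

Define
\[
M_v:=\max_{j\le2k}|\Lambda_j^v-j|,\qquad
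M'_l:=\max_{j\ge0,\ |j-l|\le2k}\bigl|\Lambda^\Gamma_j-\Lambda^\Gamma_l-(j-l)\bigr|.
\]
By Lemma \ref{L:prim} and the inequalities of Bernstein and Doob, these variables
have $L^p$ norms at most $C(\sqrt{pk}+p)$. By \eqref{up} and \eqref{down},
\[
m_r\le1+M_v+2M'_l\qquad\text{for all $v\in B$ and $i\le l\le i+b-1$}.
\]
Raise this to the power $p$, and average over the $b\ge k$ choices of $v$ and of
$l$. Different $r\in\cK_k$ use disjoint sets of vertices $v$, and disjoint sets
of steps $l$. Hence
\begin{equation}\label{sep}
\sum_{r\in\cK_k\text{ separated}}m_r^p
\le\frac{3^p}k\Bigl(n+\sum_{v\in V}M_v^p+\sum_{l=1}^n(2M'_l)^p\Bigr).
\end{equation}

Finally, choose $\Gamma$ independently of $\eta$, by including each vertex
independently with probability $1-e^{-1/k}$. (An empty $\Gamma$ separates
nothing.) Conditioned on $\eta$, each $r\in\cK_k$ is separated with probability
at least $(1-e^{-1})e^{-2}$. Taking expectations in \eqref{sep} gives
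\eqref{merge}.
\end{proof}

\begin{corollary}\label{C:merge}
For every $p\ge1$,
\begin{equation}\label{sums}
\E\sum_{r\in T}m_r^{3/2}\le Cn,\qquad
\Bigl\|\sum_{r\in T}m_r^2\Bigr\|_p\le Cn(p\log n+p^2).
\end{equation}
\end{corollary}

\begin{proof}
We sum over $k=1,2,4,\dots$ with $k\le n/2$. In the first sum, $\cK_k$
contributes at most $Cnk^{-1/4}$. For the second, H\"older's inequality gives
$(\sum_{\cK_k}m_r^2)^p\le(n/k)^{p-1}\sum_{\cK_k}m_r^{2p}$. Thus \eqref{merge}
yields $\|\sum_{\cK_k}m_r^2\|_p\le Cn(p+p^2/k)$.
\end{proof}

\section{Normal approximation on general graphs}\label{S:normal}

\begin{theorem}\label{T:normal}
Let $G$ be any connected graph with $n\ge2$ vertices and any rates. Let $F$ be a
local statistic of range $\ell$ with $\sigma^2:=\Var F(T)>0$, and let
$X:=(F(T)-\E F(T))/\sigma$. Then
\begin{equation}\label{normal}
\dW(X,Z)\le C\frac{n\log n}{\sigma^3},\qquad
\dK(X,Z)\le C\frac{n\log^2n}{\sigma^3},
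\end{equation}
where $C$ depends only on $\ell$. In particular, for fixed $\ell$, we have
$X\dto N(0,1)$ along any sequence with $\sigma^2/(n\log n)^{2/3}\to\infty$.
\end{theorem}

We first bound the random variable
\begin{equation}\label{Y}
Y:=\lambda(\cA)+(\lambda\times\lambda)\{(x,y):D_xD_yF\ne0\}.
\end{equation}

\begin{lemma}\label{L:Y}
For every $p\ge1$, we have $\|Y\|_p\le Cn(p\log n+p^2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:swap}, $D_xD_yF=0$ unless both $x$ and $y$ are active. By
\eqref{class}, the active pairs with $\rho(x)=\rho(y)$ have measure
$\sum_rm_r^2$.

Consider an active pair with $\rho(x)\ne\rho(y)$. Then $\rho(x)\in T(\eta+y)$, so
Lemma \ref{L:swap} shows that the four trees in $D_xD_yF$ are
\[
T,\quad T+x-\rho(x),\quad T+y-\rho(y),\quad T+x+y-\rho(x)-\rho(y).
\]
The first sum in \eqref{F} cancels in $D_xD_yF$. So does the term of every set
that is disjoint from $Q(x)$ or from $Q(y)$. Hence, if $D_xD_yF\ne0$, one of the
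four trees has a piece $S$ that meets both $Q(x)$ and $Q(y)$.

Take a shortest path from $Q(x)$ to $Q(y)$ inside this piece, possibly of length
$0$. It uses neither $x$ nor $y$, so it is a path in $T$. It has length at most
$\ell$, and its vertices have degree at most $\ell+2$ in $T$. Write $z\sim z'$ if
$z$ and $z'$ are the ends of a path in $T$ with these two properties. Each $z$
is related to at most $C$ vertices. The pairs under consideration therefore
have measure at most
\[
\sum_{z\sim z'}\mu_z\mu_{z'}\le C\sum_{z:\,\deg_T(z)\le\ell+2}\mu_z^2
\le C\Bigl(n+\sum_z\xi_z^2+\sum_rm_r^2\Bigr),
\]
where we used \eqref{load}. Also
$\lambda(\cA)=\sum_rm_r\le n+\sum_rm_r^2$. The result follows from
Lemma \ref{L:load} and \eqref{sums}.
\end{proof}

We now use Stein's method on the Poisson space, following \cite{PSTU,LPS16}.
Instead of estimating a variance, as is done there, we apply \eqref{cov} a second
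time. (Such iterations are familiar in the Gaussian case \cite{NP}.) This is why
only the squares of the $m_r$ are needed.

\begin{proof}[Proof of Theorem \ref{T:normal}]
Put $a:=L/\sigma$, $d_x:=D_xX$, $g_x:=Pd_x$ and
\[
\Theta:=\int d_xg_x\dd\lambda(x).
\]
By \eqref{DF}, $|d_x|\le a\ind\{x\in\cA\}$ and $|g_x|\le a$. By \eqref{cov},
$\E\Theta=1$. In particular,
\begin{equation}\label{aY}
1\le a^2\E Y .
\end{equation}
We have $D_y(d_xg_x)=(D_yd_x)\,g_x(\eta+y)+d_x\,D_yg_x$. Moreover,
$|D_yd_x|\le2a\ind\{D_xD_yF\ne0\}$ and $|D_yg_x|\le P|D_yd_x|$. Hence
\begin{equation}\label{DTheta}
\int|D_y\Theta|\dd\lambda(y)\le2a^2(Y+PY).
\end{equation}
Since also $|\Theta|\le a^2Y$ and $|D_y\Theta|\le2a^2Y$, Lemma \ref{L:Y} shows
that \eqref{cov} may be applied to $\Theta$.

Let $\varphi$ be a function such that $\varphi$ and $\varphi'$ are Lipschitz, and
let $\varphi^*(u)$ be the essential supremum of $|\varphi''|$ on $[u-a,u+a]$. By
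\eqref{cov} and Taylor's formula,
\[
\E X\varphi(X)=\E\int\bigl(\varphi(X+d_x)-\varphi(X)\bigr)g_x\dd\lambda(x)
=\E[\varphi'(X)\Theta]+R,
\]
with $|R|\le\frac12a^3\E[\varphi^*(X)Y]$. Next,
$|D_y\varphi'(X)|\le a\varphi^*(X)$. Thus \eqref{cov} and \eqref{DTheta} give
\[
|\Cov(\varphi'(X),\Theta)|\le2a^3\E\bigl[\varphi^*(X)(PY+P^2Y)\bigr].
\]
Let $\bar Y:=Y+PY+P^2Y$, so that $\|\bar Y\|_p\le3\|Y\|_p$. Since $\E\Theta=1$, we
have shown that
\begin{equation}\label{stein}
\bigl|\E[\varphi'(X)-X\varphi(X)]\bigr|\le2a^3\E[\varphi^*(X)\bar Y].
\end{equation}

We apply this to the bounded solution of Stein's equation
\[
\varphi'(u)-u\varphi(u)=h(u)-\E h(Z).
\]
If $h$ is Lipschitz, then $\varphi'$ is bounded and
$\|\varphi''\|_\infty\le2\|h'\|_\infty$ \cite[Lemma 2.4]{CGS}. Hence
$\dW(X,Z)\le12a^3\E Y$, and the first bound in \eqref{normal} follows from
Lemma \ref{L:Y}.

For the second bound we use a standard smoothing argument. Let
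\[
\kappa:=\dK(X,Z),\quad p:=\max(2,\log n),\quad
\beta:=3a^3\|Y\|_p,\quad \eps:=24\beta+e^{-p}.
\]
We claim that $\kappa\le4\eps$. We may assume $\eps\le1$, and \eqref{aY} gives
$a\le\eps$. Let $h$ be $1$ on $(-\infty,z]$, $0$ on $[z+\eps,\infty)$, and linear
in between. This is an average of indicators of half-lines, so
$|\varphi|\le1$ and $|\varphi'|\le1$ by \cite[Lemma 2.3]{CGS}. Differentiating
Stein's equation, we obtain
\[
\varphi^*(u)\le2+|u|+\eps^{-1}\ind\{z-\eps\le u\le z+2\eps\}.
\]
The variable $X$ lies in the last interval with probability at most
$2(\kappa+\eps)$. By \eqref{stein}, H\"older's inequality and
$\eps^{-1/p}\le e$,
\[
|\E h(X)-\E h(Z)|
\le6\beta+\frac{2\beta}\eps\bigl(2(\kappa+\eps)\bigr)^{1-1/p}
\le6\beta+\frac{4e\beta}\eps(\kappa+\eps)
\le\frac\eps4+\frac{\kappa+\eps}2 .
\]
This holds for every $z$, and removing the smoothing costs at most $\eps$. Thus
$\kappa\le\frac74\eps+\frac12\kappa$, which proves the claim.

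Finally, $\beta\le Cn\log^2n/\sigma^3$ by Lemma \ref{L:Y}. Furthermore,
$\sigma^2\le L^2n$ by \eqref{cov}, \eqref{DF} and \eqref{act}, so
$e^{-p}\le1/n\le Cn/\sigma^3$.
\end{proof}

\begin{remark}\label{R:opt}
Suppose that $F$ is integer-valued and $\sigma\ge1$. By Chebyshev's inequality,
$F(T)$ has an atom of size at least $c/\sigma$, and thus $\dK(X,Z)\ge c/\sigma$.
When $\sigma^2$ is of order $n$, the second bound in \eqref{normal} is therefore
sharp up to the factor $\log^2n$.
\end{remark}

\begin{problem}
Can the logarithmic factors in \eqref{normal} be removed?
\end{problem}

\section{The order of the variance}\label{S:var}

For $e\in T$, let $T^e$ be the MST after the weight of $e$ has been increased by
an independent exponential variable with rate $c_e$. In the Poisson embedding,
this amounts to deleting the lightest point on $e$. By the Mecke equation,
\begin{equation}\label{cE}
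\cE:=\E\sum_{e\in T}\bigl(F(T)-F(T^e)\bigr)^2=\E\int(D_xF)^2\dd\lambda(x).
\end{equation}

\begin{theorem}\label{T:var}
For every connected graph with any rates, and every local statistic of range
$\ell$,
\begin{equation}\label{var}
c\,\cE^4/n^3\le\Var F(T)\le\cE\le L^2n .
\end{equation}
Thus the variance is of order $n$ if and only if $\cE$ is, and then
$\dK(X,Z)=O(n^{-1/2}\log^2n)$.
\end{theorem}

The proof rests on the fact that most exchanges are unaffected when a few edges
are removed from $T$. Let $U$ be a random subset of $T$, which may depend on
$\eta$ and on further randomness. We call an active point $x$ \emph{$U$-stable} if
\[
\rho(x)\in U\quad\text{and}\quad D_xF=F(U+x-\rho(x))-F(U).
\]

\begin{lemma}\label{L:stable}
We have
$\E\lambda\{x\in\cA:x\text{ is not $U$-stable}\}\le Cn^{2/3}(\E|T\setminus U|)^{1/3}$.
\end{lemma}

\begin{proof}
For any random sets $T'\subseteq T$ and $V'\subseteq V$, H\"older's inequality,
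\eqref{sums} and Lemma \ref{L:load} give
\begin{equation}\label{holder}
\E\sum_{r\in T'}m_r\le Cn^{2/3}(\E|T'|)^{1/3},\qquad
\E\sum_{z\in V'}\xi_z\le Cn^{2/3}(\E|V'|)^{1/3}.
\end{equation}
The choice $T'=T\setminus U$ takes care of the points with $\rho(x)\notin U$.

Suppose that $\rho(x)\in U$ but $x$ is not $U$-stable. Let $Q^*$ be the set of
endpoints of the points in $T\setminus U$. Compare the four forests $T$,
$T+x-\rho(x)$, $U$ and $U+x-\rho(x)$. As in the proof of Lemma \ref{L:Y}, one of
them has a piece that meets both $Q(x)$ and $Q^*$. A shortest path between these
two sets in the piece uses neither $x$ nor a point of $T\setminus U$. It is thus a
path in $U$ of length at most $\ell$, whose vertices have degree at most $\ell+1$
in $U$.

Let $V'$ be the set of vertices that can be reached from $Q^*$ by a path in $U$
with these two properties. Then $Q(x)$ meets $V'$. We have
$|V'|\le C|T\setminus U|$ and
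\[
\sum_{z\in V'}\deg_T(z)\le(\ell+1)|V'|+2|T\setminus U|\le C|T\setminus U|.
\]
Let $T'$ be the set of points of $T$ with an endpoint in $V'$. By \eqref{load}, the
remaining points $x$ have measure at most
\[
\sum_{z\in V'}\mu_z\le C|T\setminus U|+\sum_{z\in V'}\xi_z+2\sum_{r\in T'}m_r .
\]
Now use \eqref{holder}, together with $|T'|\le C|T\setminus U|$ and
$|T\setminus U|\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:var}]
By \eqref{cov},
\begin{equation}\label{psi}
\Var F=\int_0^1\psi(s)\dd s,\qquad
\psi(s):=\E\int D_xF(\eta)\,D_xF(\eta')\dd\lambda(x).
\end{equation}
Since $\eta$ and $\eta'$ are conditionally i.i.d.\ given $\eta_s$,
\[
\psi(s)=\E\int\bigl(\E[D_xF\mid\eta_s]\bigr)^2\dd\lambda(x)
=\cE-\E\int\Var(D_xF\mid\eta_s)\dd\lambda(x).
\]
Hence $0\le\psi(s)\le\cE$. With \eqref{DF} and \eqref{act}, this gives the upper
bounds in \eqref{var}. It also gives
\begin{equation}\label{psilow}
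\psi(s)\ge\cE-\E\int\bigl(D_xF(\eta)-D_xF(\eta_s)\bigr)^2\dd\lambda(x).
\end{equation}

Let $s\ge\frac12$ and $U:=T(\eta)\cap T(\eta_s)$. A point of $T(\eta)$ belongs to
$U$ exactly when it is kept in $\eta_s$, and the two trees have the same size.
Therefore
\[
\E|T(\eta)\setminus U|=\E|T(\eta_s)\setminus U|=(1-s)(n-1).
\]
If $x$ is inactive for $\eta_s$, then both differences in \eqref{psilow} vanish. If
$x$ is $U$-stable for $\eta_s$, then Lemma \ref{L:swap}(ii) shows that it is active
for $\eta$, with the same $\rho(x)$. If it is also $U$-stable for $\eta$, then the
two differences are equal.

Lemma \ref{L:stable} applies to $\eta$, and also to $\eta_s$, which is our model with
the rates $sc_e$. We obtain
\[
\psi(s)\ge\cE-C_1n(1-s)^{1/3},\qquad\tfrac12\le s\le1,
\]
where we may take $C_1\ge L^2$. Put $\delta:=(\cE/(2C_1n))^3\le\frac18$. Then
$\psi(s)\ge\cE/2$ for $s\ge1-\delta$, so $\Var F\ge\delta\cE/2$. This proves
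\eqref{var}, and the last claim follows from Theorem \ref{T:normal}.
\end{proof}

\section{Regular graphs of large degree}\label{S:reg}

In this section $F$ is invariant and the weights are i.i.d. For a rooted tree $t$,
let $t^+$ be $t$ with a new vertex joined to the root. Let $F^\circ(t)$ be the sum
of the terms in $F(t^+)$ of the pieces contained in $t$. If $u$ is a child of the
root, let $t''$ be the subtree formed by $u$ and its descendants, and let $t'$ be
the rest of $t$. Define
\begin{equation}\label{Delta}
\Delta(t,u):=F^\circ(t')+F^\circ(t'')-F^\circ(t).
\end{equation}

\begin{theorem}\label{T:reg}
For every invariant local statistic $F$ there is a number $\gamma^2\ge0$ with the
following property. Let $G_n$ be any sequence of connected $d_n$-regular graphs,
where $G_n$ has $n$ vertices and $d_n\to\infty$, and let $T_n$ be the MST of $G_n$.
Then
\begin{equation}\label{clt}
\frac{F(T_n)-\E F(T_n)}{\sqrt n}\dto N(0,\gamma^2),
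\end{equation}
with convergence of all moments. Moreover, one of the following holds.
\begin{enumerate}
\item[(i)] Some $\Delta(t,u)$ is non-zero. Then $\gamma^2>0$, and the standardized
$F(T_n)$ has Kolmogorov distance $O(n^{-1/2}\log^2n)$ from $N(0,1)$.
\item[(ii)] All $\Delta(t,u)$ vanish. Then there is a constant $\alpha$ such that
$|F(t)-\alpha|t||\le2^{\ell+1}$ for every finite tree $t$, and $\gamma^2=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $d:=d_n$ and take $c_e=1/d$. We begin by approximating $D_xF$ by a quantity
that depends only on a bounded neighbourhood of $x$.

\smallskip\noindent\emph{Step 1: A local approximation.}
Fix $K\ge2$, assume $d\ge2K$, and let
\[
U:=\{r\in T:k_r<K,\ w(r)\le K^2\}.
\]
By Theorem \ref{T:merge}, at most $2n/K$ points of $T$ have $k_r\ge K$. The number
with $w(r)>K^2$ is less than the number of clusters at level $K^2$, and at most
$n/K$ of these clusters have size at least $K$. A non-empty set $S$ with $|S|<K$ has
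$c(\partial S)\ge\frac12$. Hence the level at which the cluster of a given vertex
reaches size $K$ has mean at most $2K$, and it exceeds $K^2$ with probability at
most $2/K$. Altogether,
\begin{equation}\label{TU}
\E|T\setminus U|\le5n/K .
\end{equation}

For $x=(e,w)$ with $e=\{u,v\}$, let $\tau^*$ be the first level at which $u$ and $v$
either are in the same cluster or are both in clusters of size at least $K$. Let
$r^*$ be the point with weight $\tau^*$. It merges a cluster of size less than $K$
with another cluster, so $r^*\in U$ if $\tau^*\le K^2$. Define
\[
H_x:=\ind\{w<\tau^*\le K^2\}\bigl(F(U+x-r^*)-F(U)\bigr).
\]
Since $\tau^*\le\tau_e$, we have $|H_x|\le L\ind\{x\in\cA\}$. If $x$ is $U$-stable,
then $k_{\rho(x)}<K$, so $r^*=\rho(x)$ and $H_x=D_xF$. By Lemma \ref{L:stable} and
\eqref{TU},
\[
\E\int(H_x-D_xF)^2\dd\lambda(x)\le CnK^{-1/3}.
\]
Let $\psi_K(s):=\E\int H_x(\eta)H_x(\eta')\dd\lambda(x)$. The Cauchy--Schwarz
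inequality and \eqref{act} yield
\begin{equation}\label{psiK}
|\psi(s)-\psi_K(s)|\le CnK^{-1/6},\qquad0\le s\le1.
\end{equation}

\smallskip\noindent\emph{Step 2: Convergence of the variance.}
Consider the multigraph formed by the points of $\eta$ with weight at most $K^2$. Such
a point is in $U$ if and only if one of its endpoints has a cluster of lighter points
that has size less than $K$ and misses the other endpoint. This can be decided within
distance $K$ of the point. Similarly, whether $\tau^*\le K^2$, and if so the point
$r^*$, can be decided within distance $K$ of $u$ and $v$. Since $F$ is invariant, $H_x$
is a function of $w$ and the isomorphism type of the weighted neighbourhood of radius
$R$ of $(u,v)$ in this multigraph. Here $R$ depends only on $K$ and $\ell$.

The union $\eta\cup\eta'$ consists of three independent Poisson processes with
intensities $s\lambda$, $(1-s)\lambda$ and $(1-s)\lambda$. Mark each point by its
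process, and explore the points of weight at most $K^2$ breadth first from $u$ and $v$,
up to distance $R$. The edges at each vertex have total rate $1$, so the number of
vertices found is stochastically bounded, uniformly in the graph. Each edge has rate
$1/d$, so the probability of finding a vertex twice tends to $0$.

Consequently, the marked neighbourhood converges in total variation, uniformly in $e$,
to the first $R$ generations of two independent Galton--Watson trees. In these trees,
the edges from a vertex to its children are given by three independent Poisson
processes on $(0,K^2]$ with intensities $s$, $1-s$ and $1-s$.

The graph has $nd/2$ edges of rate $1/d$, and $H_x$ is bounded and vanishes for
$w>K^2$. Therefore $\psi_K(s)/n$ converges to a limit that depends only on $F$, $K$ and
$s$. By \eqref{psiK}, $\psi(s)/n$ converges to a limit that depends only on $F$ and $s$.
By \eqref{psi} and dominated convergence, $\Var F(T_n)/n$ converges to a number
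$\gamma^2$ that depends only on $F$.

\smallskip\noindent\emph{Step 3: The limit distribution.}
If $\gamma^2>0$, then Theorem \ref{T:normal} gives \eqref{clt} and the rate in (i). If
$\gamma^2=0$, then \eqref{clt} follows from Chebyshev's inequality.

For the moments, reveal the $n-1$ edges of $T$ in increasing order of weight. Given the
first $j$ of them, $T$ is distributed as the MST with these edges forced into the tree
and new independent weights on the other edges. Forcing one more edge changes the MST by
at most one exchange. The Doob martingale of $F(T)$ thus has increments bounded by $L$,
and Azuma's inequality gives
\[
\P\bigl(|F(T)-\E F(T)|>y\sqrt n\bigr)\le2e^{-y^2/(2L^2)}.
\]
Hence all moments converge.

\smallskip\noindent\emph{Step 4: Positivity.}
Suppose first that all $\Delta(t,u)$ vanish. By induction, $F^\circ(t)=\alpha|t|$ for
some $\alpha$. The sums $F(t)$ and $F^\circ(t)$ differ only in the terms of sets that
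contain the root. Lemma \ref{L:lip} gives $|F(t)-F^\circ(t)|\le2^{\ell+1}$, which proves
(ii).

Now suppose that $\Delta:=\Delta(t,u)\ne0$. Let $o$ be the root of $t$, and $h$ the extra
vertex of $t^+$. By Step 2 with $s=1$,
\begin{equation}\label{pwit}
\frac{\psi_K(1)}n\to\frac12\int_0^{K^2}\E H_{(\{u,v\},w)}^2\dd w,
\end{equation}
where on the right $H$ is evaluated on two independent Poisson weighted infinite trees
with roots $u$ and $v$. (In such a tree, the weights of the edges from each vertex to its
children form an independent Poisson process with intensity $1$ on $(0,\infty)$.) Let
$\cG$ be the event that the first tree contains a copy of $t^+$, with the root $u$ in the
position of $u$, such that the following hold.
\begin{enumerate}
\item[(a)] The edge $uo$ has weight in $(2,3)$, and the other edges of the copy have
weights less than $1$.
\item[(b)] Every further edge at a vertex of $t$ has weight greater than $3$, and its
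other endpoint is in an infinite cluster of lighter edges.
\item[(c)] Each of $h$ and $v$ is in an infinite cluster at level $2$, and has $\ell+1$
children for which the edge to the parent is the only incident edge of weight less than
$1$.
\end{enumerate}
Let $\theta(w)$ be the survival probability of a Galton--Watson process with Poisson($w$)
offspring. At each vertex, the child edges that do not have the property in (b) form a
Poisson process with finite total mass $3+\int_3^\infty(1-\theta(w))\dd w$. With positive
probability, these are exactly the edges prescribed by (a). Since also $\theta(2)>0$,
independence gives $\P(\cG)>0$. Note that $\cG$ does not depend on $K$.

Let $K>|t|$ and assume that $\cG$ holds. The cluster of $u$ stays inside $t''$ below level
$w(uo)$, and at that level it becomes infinite. Thus $r^*=uo$. Each edge of the copy of
$t^+$ is in $U$, since on its side away from $h$ the cluster of lighter edges is contained
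in $t$. By (b), no other edge at a vertex of $t$ is in $U$. By (c), the vertices $h$ and
$v$ have degree greater than $\ell$ in $U$, so they lie in no piece before or after the
exchange.

For $w<1$, the exchange therefore replaces a copy of $t$ attached to $h$ by a copy of $t'$
attached to $h$ and a copy of $t''$ attached to $v$, and no other terms change. Hence
$H=\Delta$, and the limit in \eqref{pwit} is at least $\frac12\P(\cG)\Delta^2$. Since
$\psi(1)=\cE$, letting $K\to\infty$ in \eqref{psiK} gives
$\liminf\cE/n\ge\frac12\P(\cG)\Delta^2$. Theorem \ref{T:var} now shows that $\gamma^2>0$.
\end{proof}

\begin{corollary}\label{C:fringe}
Let $T_n$ be as in Theorem \ref{T:reg}, and let $t_1,\dots,t_q$ be non-isomorphic rooted
trees. Then
\[
n^{-1/2}\bigl(N_{t_i}(T_n)-\E N_{t_i}(T_n)\bigr)_{i=1}^q\dto N(0,\Sigma),
\]
where $\Sigma$ is positive definite and does not depend on the graphs $G_n$. The same holds
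for the degree counts $N^{(1)},\dots,N^{(q)}$, with another positive definite matrix.
\end{corollary}

\begin{proof}
By Theorem \ref{T:reg}, polarization and the Cram\'er--Wold device, it suffices to check
that every non-zero linear combination falls under case (i).

Let $F=\sum_ta_tN_t$. Then $F^\circ(t)$ is the sum, over the vertices of $t$, of the
coefficient of the subtree formed by the vertex and its descendants. Thus
$\Delta(t,u)=a_{t'}-a_t$. Choose $t'$ of maximal size with $a_{t'}\ne0$, and form $t$ by
giving its root a new child $u$.

Let $F=\sum_jb_jN^{(j)}$. Then $\Delta(t,u)=b_j-b_{j+1}$, where $j$ is the degree of the
root in $(t')^+$. Choose $j$ maximal with $b_j\ne0$.
\end{proof}

\begin{remark}
The means $\E F(T_n)/n$ converge by the local limit theorem \cite{AS,NT}. We make no claim
about the rate of this convergence, and therefore centre at the exact mean.
\end{remark}

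\begin{problem}
The proof expresses $\gamma^2$ as a limit. Is there a closed formula, at least for the
number of leaves?
\end{problem}

\section{Examples}\label{S:ex}

We consider the number of leaves $F=N^{(1)}$, with i.i.d.\ weights.

\begin{example}[Complete graphs and hypercubes]
Let $t$ consist of a root with one child $u$. Then $F^\circ(t)=F^\circ(t')=F^\circ(t'')=1$,
so $\Delta(t,u)=1$. The number of leaves in the MST of $K_n$ is thus asymptotically normal,
with variance $(\gamma^2+o(1))n$ for some $\gamma^2>0$. By Theorem \ref{T:reg} and
Remark \ref{R:opt}, the Kolmogorov distance lies between constant multiples of $n^{-1/2}$
and $n^{-1/2}\log^2n$. The same is true, with the same $\gamma^2$, for the hypercube with
$n=2^d$ vertices.
\end{example}

\begin{example}[Boxes in $\mathbb Z^d$]
Fix $d\ge2$, and let $G$ be the box $\{1,\dots,N\}^d$ with all rates $1$, where $N\ge5$ and
$n=N^d$. Constants may now depend on $d$. Consider a subcube $B$ with $5^d$ vertices. Let
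$u$ be its centre, and let $z,z'$ be two opposite neighbours of $u$. Choose a spanning tree
$t_B$ of $B$ in which $u$ is a leaf attached to $z$, the vertex $z$ has degree $2$, and $z'$
has degree at least $2$.

With probability at least $c$, the lightest point on $uz$ has weight in $(1,2)$, every other
edge of $t_B$ has a point of weight less than $1$, and no further edge that meets $B$ has a
point of weight less than $2$. The part of $T$ inside $B$ is then $t_B$. A point $x$ on $uz'$
with weight less than $1$ displaces $uz$ and turns $z$ into a leaf, so $D_xF=1$.

Summing over the subcubes gives $\cE\ge cn$. By Theorem \ref{T:var}, the number of leaves has
variance of order $n$ and satisfies a central limit theorem with rate $O(n^{-1/2}\log^2n)$.
\end{example}

\begin{example}[Cycles]
Every spanning tree of a cycle has two leaves. Some assumption on the variance is therefore
needed for a non-degenerate limit, even for regular graphs.
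\end{example}

\begin{problem}
Is the variance of the number of leaves of order $n$ for all connected $d$-regular graphs
with fixed $d\ge3$? By Theorem \ref{T:reg}, this is true when $d$ is sufficiently large.
\end{problem}

\end{document}
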